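# Exact limit regularity in Sobolev and Besov scales on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioica-Licht and Weimar bounded the limit regularity $\bar\alpha_p$ in the adaptivity scale of Besov spaces in terms of the limit Sobolev regularity $\bar s_p$, under an additional regularity hypothesis. This gave both indices for the Poisson equation on one $C^1$ domain. We remove the hypothesis and replace the bound by an identity. For the Poisson equation with smooth data, we express both indices through polynomial approximation of the boundary, weighted by the torsion function. For $p\ge d/(d-1)$, the formula for $\bar\alpha_p$ holds on every planar Lipschitz domain and every $C^1$ domain. On all other Lipschitz domains it holds up to an explicit level. Examples show that neither restriction can be relaxed. We also determine all pairs $(\bar s_p,\bar\alpha_p)$ that occur on $C^1$ domains.

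## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $1<p<\infty$. Approximation in $L_p(\Omega)$ by uniform refinement is governed by the spaces $W^s_p(\Omega)$. Best $N$-term approximation is governed by the scale
$$B^\alpha_{\tau,\tau}(\Omega),\qquad \frac1\tau=\frac\alpha d+\frac1p,\quad\alpha>0;\tag{$*$}$$
see [DeV]. The attainable rates for a set $X\subset L_p(\Omega)$ are therefore described by
$$\bar s_p=\sup\{s>0: X\subset W^s_p(\Omega)\},\qquad \bar\alpha_p=\sup\{\alpha>0: X\subset B^\alpha_{\tau,\tau}(\Omega)\text{ in }(*)\}.$$

Cioica-Licht and Weimar [CW, Theorem 2.1] proved the following. Suppose that $0<\bar s_p<\infty$ and that, for some $p_z>p$, one has $X\subset B^s_{p_z,p_z}(\Omega)$ for all $s<z$. Then
$$\bar\alpha_p\le\frac{d}{d-\nu}\,\bar s_p,\qquad\text{provided that}\quad \nu:=\frac{\bar s_p-z}{1/p-1/p_z}<d.\tag{1}$$
Their main application concerns the set
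$$S=S(\Omega)=\{u\in H^1_0(\Omega):\Delta u\in C^\infty(\overline\Omega)\}.$$
Using results of Jerison and Kenig [JK] and Dahlke and DeVore [DD], they showed that on one particular $C^1$ domain
$$\bar s_p=1+\frac1p,\qquad \bar\alpha_p=\frac d{d-1}\Big(1+\frac1p\Big).\tag{2}$$
Costabel [Co] obtained this Sobolev limit on another domain. For polygons, the indices are known from [Gr, Da].

Boundary conditions for shift theorems in $W^l_p$, including necessary ones, are due to Maz'ya and Shaposhnikova [MS, Chapter 14]. Recent solvability results on rough domains can be found in [BMP, BG]. To the best of our knowledge, no formula for $\bar\alpha_p$ on a general $C^1$ or Lipschitz domain is available.

In Section 2 we first give an exact version of (1) that needs no additional hypothesis. This step is elementary. The main work is Theorem 2.2, which computes the indices of $S(\Omega)$. On an arbitrary $C^1$ domain it yields
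$$\bar s_p=\bar s_p(\partial\Omega)+\frac1p,\qquad \bar\alpha_p=\frac d{d-1}\Big(\bar\alpha_{p(d-1)/d}(\partial\Omega)+\frac1p\Big).\tag{3}$$
The first identity holds for all $1<p<\infty$ and the second for $p\ge d/(d-1)$. The indices on the right are those of the functions that describe the boundary. Section 3 derives (3), finds all attainable pairs of indices, and shows that the range of Theorem 2.2 is optimal. Background material is collected in the appendix.

**Notation.** We put $n=d-1$ and write $x=(x',x_d)$. The parameters $t\ge0$ and $q\in(0,\infty]$ are always related by $t=1/q$. All functions may be taken real-valued. Let $\mathcal P_K$ denote the polynomials of degree at most $K$. For $g$ on $\mathbb R^k$, put
$$\operatorname{osc}^Kg(x,r)=\min_{P\in\mathcal P_K}r^{-k}\int_{B(x,r)}|g-P|.$$
Constants in $\lesssim$ may depend on the fixed data and parameters, but not on points or scales.

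**Regularity profiles.** The upper edge of the DeVore–Triebel diagram of $X$ is
$$\sigma_X(t)=\sup\{s\in\mathbb R:X\subset B^s_{q,q}(\Omega)\},\qquad t\ge0.$$
By Section A.1, $\sigma_X$ is either identically infinite or concave with slopes in $[0,d]$. Moreover, $\bar s_p=\sigma_X(1/p)$ whenever this value is positive.

## 2 Main results

**Theorem 2.1.** *Let $X\subset L_p(\Omega)$ satisfy $0<\bar s_p<\infty$, and write $\sigma=\sigma_X$.*

(i) *If $\sigma(t)-dt$ is constant, then $\bar\alpha_p=\infty$. Otherwise the equation $\sigma(t)=d(t-1/p)$ has exactly one solution $t_p$, and $\bar\alpha_p=\sigma(t_p)<\infty$.*

(ii) *Let $0\le t_0<t_1$, $z\le\sigma(t_0)$ and $s\ge\max\{\sigma(t_1),d(t_1-1/p)\}$. If $\nu=(s-z)/(t_1-t_0)<d$, then*
$$\bar\alpha_p\le\frac d{d-\nu}\Big(s-\nu\Big(t_1-\frac1p\Big)\Big).$$
*Whenever $\bar\alpha_p<\infty$, some admissible choice gives equality.*

The bound (1) is the case $t_1=1/p$, $s=\bar s_p$. To use Theorem 2.1 for a differential equation, one has to find the profile. We do this for $S(\Omega)$, with $d\ge2$.

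A *chart* consists of Cartesian coordinates, a Lipschitz function $\phi:\mathbb R^n\to\mathbb R$ and an open ball $B\subset\mathbb R^n$. We require that $\Omega$ coincides with $\{x_d>\phi(x')\}$ near the graph of $\phi$ over $\overline B$. An *atlas* is a finite family of charts whose graphs over the open balls cover $\partial\Omega$. Fix any atlas, with Lipschitz constant $L\ge1$.

Let $w\in S$ be the torsion function, so that $-\Delta w=1$. In each chart put $x_\xi=(\xi,\phi(\xi))$ and
$$W(\xi,r)=w(x_\xi+re_d),\qquad \beta_K(\xi,r)=r^{-1}\operatorname{osc}^K\phi(\xi,r),\qquad F_K=W\beta_K.$$
The $\beta_K$ are higher-order flatness numbers in the sense of Dorronsoro [Do] and Jones [Jo]. Define
$$\gamma(t)=\sup\big\{s:\ \text{for some }K,\ \|F_K(\cdot,r)\|_{L_q(B)}=O(r^{s-t})\text{ as }r\to0\text{ in every chart}\big\},$$
$$\hat\alpha_p=\sup\Big\{\alpha>0:\gamma\Big(\frac\alpha d+\frac1p\Big)>\alpha\Big\},\qquad \alpha_p^*=\frac{2d}{d-2}\Big(1+\frac1p\Big).$$
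Here $\alpha^*_p=\infty$ if $d=2$. We say that $\Omega$ satisfies (H) if, for some $\lambda<2$,
$$W(\xi,r)\gtrsim (r/R)^\lambda\, W(\xi,R)\qquad\text{for $\xi$ near $\overline B$ and all small } r\le R.\tag{H}$$
Every $C^1$ domain satisfies (H). So does every Lipschitz domain with uniform interior cones of half-opening angle greater than $\arctan\sqrt{d-1}$; see Section A.3.

**Theorem 2.2.** *Let $\Omega\subset\mathbb R^d$, $d\ge2$, be any bounded Lipschitz domain, and let $\bar s_p,\bar\alpha_p$ be the indices of $S(\Omega)$.*

(i) *For all $t\ge0$ we have $\gamma(t)\le\sigma_S(t)\le\sigma_{\{w\}}(t)$. If $\sigma_{\{w\}}(t)>dt-n$, then*
$$\gamma(t)\ge\min\{\sigma_{\{w\}}(t),\,2+2t\}.$$

(ii) *For $1<p<\infty$ we have $\bar\alpha_p\ge\hat\alpha_p$ and*
$$\min\{\bar s_p,\,2+2/p\}=\min\{\gamma(1/p),\,2+2/p\}.$$
*For $d/(d-1)\le p<\infty$ we have*
$$\min\{\bar\alpha_p,\alpha^*_p\}=\min\{\hat\alpha_p,\alpha^*_p\}.$$

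(iii) *Under (H), the levels $2+2t$, $2+2/p$ and $\alpha_p^*$ may be replaced by $\infty$.*

**Remark 2.3.** (i) Concavity of profiles is known. Fageot and Ward [FW] characterize all profiles of periodic distributions and relate them to $N$-term approximation. Theorem 2.1 uses only this concavity, as does the proof of (1).

(ii) The weight $W$ records only the size of one positive solution. No smoothness of solutions enters $\gamma$, and on $C^1$ domains the weight disappears.

(iii) Theorem 2.2 covers $p=2$ in every dimension. Outside its range the formula can fail; see Section 3.3. There we obtain only a lower bound from Theorem 2.2 and upper bounds from Theorem 2.1. We do not address membership in the limiting spaces.

The proof of Theorem 2.2 rests on three lemmas. Put
$$\delta(x)=x_d-\phi(x'),\qquad T(\xi,r)=\{|x'-\xi|<r,\ 0<\delta(x)<r\},\qquad T^*(\xi,r)=T(\xi,12Lr).$$
By Section A.3, there are $\kappa\in(0,1)$ and $\Lambda\ge2$ such that, for small $R$ and $x,y\in T^*(\xi,R)$,
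$$R^2\lesssim W(\xi,R)\lesssim R^\kappa,\qquad \Big(\frac{\delta(x)}R\Big)^{\Lambda}\lesssim\frac{w(x)}{W(\xi,R)}\lesssim1,\qquad \frac{|w(x)-w(y)|}{W(\xi,R)}\lesssim\Big(\frac{|x-y|}R\Big)^\kappa.\tag{4}$$
To *normalize at $(\xi,R)$* means to move $x_\xi$ to the origin, dilate by $1/R$, and divide the solutions by $W(\xi,R)$. This preserves $L$ and the flatness numbers.

### 2.1 From the boundary to the solutions

**Lemma 2.4.** *Let $u\in S$ and $K,m\in\mathbb N$. For $\xi\in B$, small $R$ and $x\in T(\xi,R/2)$,*
$$R^m|D^mu(x)|\lesssim W(\xi,R)\Big(1+\Big(\frac R{\delta(x)}\Big)^{m+d}\beta_K(\xi,4R)\Big).$$

*Proof.* Put $f=-\Delta u$. The maximum principle gives $|u|\le\|f\|_\infty w$. Normalize at $(\xi,R)$. By (4) and Caccioppoli's inequality, $u$ is bounded in $L_\infty$ and in $H^1$ on $T(0,6)$, and each derivative of $f$ is bounded.

Let $Q\in\mathcal P_K$ be a best $L_1$ approximation of $\phi$ on $\{|x'|<4\}$. Its coefficients are bounded. Put $\psi=\phi-Q$ and $\beta=\int_{|x'|<4}|\psi|$. We must show that
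$$|D^mu(x)|\lesssim1+\delta(x)^{-m-d}\beta.$$

*Step 1: flattening.* Let $Z_a=\{|x'|<a,\ 0<y<a\}$, and define
$$\Phi_0(x',y)=(x',y+Q(x')),\qquad \Phi(x',y)=\Phi_0(x',y)+\operatorname{sgn}\psi(x')\,\big(|\psi(x')|-y/2\big)_+e_d.$$
We have $\partial_y\Phi_d\in[1/2,3/2]$ and $\Phi(x',0)=(x',\phi(x'))$. Thus $\Phi$ maps $Z_4$ into $T(0,6)$ with bounded bi-Lipschitz constant. It agrees with $\Phi_0$ outside the layer
$$E=Z_4\cap\{y\le2|\psi(x')|\},\qquad |E|\le2\beta.$$
The function $v=u\circ\Phi$ vanishes for $y=0$ and solves a uniformly elliptic equation $-\operatorname{div}(A\nabla v)=g$. Let $A_0,g_0$ be the smooth coefficients and right-hand side obtained from $\Phi_0$ in the same way. Then $A-A_0$ and $h=g-g_0$ are bounded and vanish outside $E$.

Fix a smooth domain $D$ with $Z_3\subset D\subset Z_4$. Let $\mathcal T(G,h)\in H^1_0(D)$ solve $-\operatorname{div}(A_0\nabla z)=\operatorname{div}G+h$. Besides the energy estimate, we have
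$$\|\mathcal T(G,h)\|_{L_1}\lesssim\|G\|_{L_1}+\|h\|_{L_1}.\tag{5}$$
This follows by duality, since solutions on $D$ with bounded right-hand side have bounded gradient.

*Step 2: the gradient in the layer.* Put $G=(A-A_0)\nabla v$, $z=\mathcal T(G,h)$ and $v_0=v-z$. Then $v_0$ is bounded in $H^1$, vanishes on the flat boundary, and solves $-\operatorname{div}(A_0\nabla v_0)=g_0$. Hence $|\nabla v_0|\lesssim1$ on $Z_{5/2}$.

By (5) and Cauchy–Schwarz, $\|z\|_{L_1}\lesssim\beta^{1/2}$. Moreover,
$$-\operatorname{div}(A\nabla z)=\operatorname{div}\big((A-A_0)\nabla v_0\big)+h,$$
and these data have $L_2(Z_{5/2})$-norm $\lesssim\beta^{1/2}$. We use the standard form of Caccioppoli's inequality with the $L_1$-norm of $z$ on the right, which follows from the $L_2$ form by interpolation and absorption. It gives $\|\nabla z\|_{L_2(Z_2)}\lesssim\beta^{1/2}$. Therefore
$$\|G\|_{L_1(Z_2)}\lesssim|E|+|E|^{1/2}\|\nabla z\|_{L_2(Z_2)}\lesssim\beta.$$

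Now put $z_1=\mathcal T(\mathbf 1_{Z_2}G,h)$ and $v_1=v-z_1$. By (5), $\|z_1\|_{L_1}\lesssim\beta$. The function $v_1$ is bounded in $H^1$ and solves the smooth problem in $Z_2$. It is therefore bounded in $C^m(\overline{Z_1})$.

*Step 3: the pointwise bound.* Let $\mathcal B=B(x,c\,\delta(x))$ with a small constant $c$. Suppose that $|\psi|\le\delta(x)/8$ on the projection of $\mathcal B$. Then $\Phi_0^{-1}(\mathcal B)\subset Z_1\setminus E$. On $\mathcal B$ we thus have
$$u=v_1\circ\Phi_0^{-1}+z_1\circ\Phi_0^{-1},$$
and the second term is harmonic. The claim follows from interior estimates.

Otherwise $\beta\gtrsim\delta(x)^d$, because $\psi$ is Lipschitz. The claim then follows from the interior estimate $|D^mu(x)|\lesssim\delta(x)^{-m}$. ∎

For fixed $a\ge1$, define
$$M(\xi,r)=r^m\sup\{|D^mu(x)|:|x'-\xi|\le ar,\ r/a\le\delta(x)\le ar\}.$$
Apply Lemma 2.4 with $R=r^{1-\varepsilon}$, where $0<\varepsilon<1/2$. For small $r$ this gives
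$$M(\xi,r)\lesssim r^{\varepsilon m}+r^{-\varepsilon d}F_K(\xi,4r^{1-\varepsilon}).\tag{6}$$

### 2.2 From the torsion function to the boundary

For $m\in\mathbb N$, put
$$e(\xi,R)=\min_{P\in\mathcal P_m}\Big(R^{-d}\int_{T^*(\xi,R)}|w-P|\,dx+R^{-n}\int_{|\zeta-\xi|<12LR}|P(x_\zeta)|\,d\zeta\Big).$$

**Lemma 2.5.** *If $w\in B^s_{q,q}(\Omega)$ and $\max\{t,dt-n\}<s<m$, then $\|e(\cdot,R)\|_{L_q(B)}\lesssim R^{s-t}$.*

*Proof.* Extend $w$ to $g\in B^s_{q,q}(\mathbb R^d)$ and put $o(\xi,r)=\operatorname{osc}^mg(x_\xi,r)$. Since $s>d(t-1)_+$, Proposition A.1 gives $\|\operatorname{osc}^mg(\cdot,r)\|_{L_q}\lesssim r^s$. For $0<y<r$ we have $o(\xi,r)\lesssim\operatorname{osc}^mg(x_\xi+ye_d,2r)$. Averaging in $y$ gives
$$\|o(\cdot,r)\|_{L_q(\mathbb R^n)}\lesssim r^{s-t}.$$

Let $P_{\xi,r}$ attain $o(\xi,r)$. Choose $R'\approx R$ with $T^*(\xi,R)\subset B(x_\xi,R'/2)$, and take $P=P_{\xi,R'}$. For $|\zeta-\xi|<12LR$, compare $P$ successively with the polynomials $P_{\zeta,2^{-j}R}$. This yields
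$$|P(x_\zeta)|\lesssim o(\xi,R')+\sum_{j\ge0}o(\zeta,2^{-j}R).$$
Indeed, if the series converges, then $P_{\zeta,2^{-j}R}(x_\zeta)\to0$, because $w$ is continuous and vanishes at $x_\zeta$. Let $\mathcal A$ denote averaging over balls of radius $12LR$. We obtain
$$e(\cdot,R)\lesssim o(\cdot,R')+\sum_{j\ge0}\mathcal A\,o(\cdot,2^{-j}R).$$

For $q\ge1$, the operator $\mathcal A$ is a contraction on $L_q$. For $q<1$, cover by balls of radius $r\le R$, and use $o(\zeta,r)\lesssim o(\zeta',Cr)$ for $|\zeta-\zeta'|\le2r$. This gives
$$\big(\mathcal A\,o(\cdot,r)(\xi)\big)^q\lesssim R^{-nq}r^{nq-n}\int_{|\zeta-\xi|<24LR}o(\zeta,Cr)^q\,d\zeta.$$
In both cases,
$$\|\mathcal A\,o(\cdot,r)\|_{L_q}\lesssim(R/r)^{n(t-1)_+}r^{s-t}.$$
These bounds are summable over $r=2^{-j}R$, since $s-t>n(t-1)_+$. ∎

The next lemma transfers this information to the boundary. The difficulty is that the approximating polynomial may have critical points on its zero set.

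**Lemma 2.6.** *Put $N=2\Lambda(d+\kappa)/\kappa$, and fix $K,m\ge1$ and $0<\varepsilon<1/2$. For $\xi_0\in B$ and all sufficiently small $\theta$ and $R$,*
$$R^{-nt}\|F_K(\cdot,\theta R)\|_{L_q(B(\xi_0,R))}\lesssim\theta^{-N}e(\xi_0,R)+\theta^{\varepsilon K}+\theta^{(1-\varepsilon)(2+t)}F_K(\xi_0,2R).$$
*Under (H), the last term can be omitted.*

*Proof.* Normalize at $(\xi_0,R)$. Since $W(\xi_0,R)\lesssim1$, it suffices to prove the normalized inequality. Put $\eta=e(0,1)$, with minimizer $P$. As $F_K\lesssim1$, we may assume that $\eta\le\theta^N$. Then $P$ has bounded coefficients. Interpolation between $L_1$ and the Hölder bound in (4) gives
$$\eta_\infty:=\sup_{T^*(0,1)}|w-P|\lesssim\eta^{\kappa/(d+\kappa)}\le\theta^{2\Lambda}.\tag{7}$$

*Step 1: flat points.* We claim that there is $c_0>0$ with the following property. If $|\xi|<1$, $\theta^{1-\varepsilon}\le\varrho\le1$ and $\beta_K(\xi,\varrho)\le c_0$, then
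$$\beta_K(\xi,\theta)\lesssim\theta^{\varepsilon K}+\theta^{-N}\eta.\tag{8}$$

Normalize again at $(\xi,\varrho)$, and denote the new functions by $w^*,P^*,\phi^*$. Since $W(\xi,\varrho)\gtrsim\theta^\Lambda$, we have $|w^*-P^*|\lesssim\theta^\Lambda$ on the unit box. Also $\delta^\Lambda\lesssim w^*\lesssim1$ there.

If $c_0$ and $\theta$ are small enough, then $\partial_dP^*(0)\ge c_0$. Otherwise there is a sequence along which $\theta\to0$, $\phi^*$ converges uniformly to a polynomial, and $P^*\to P_\infty$ with $\partial_dP_\infty(0)\le0$. The limit $P_\infty$ is positive and superharmonic above a smooth graph and vanishes on it. This contradicts Hopf's lemma.

We also have $|P^*(0)|\lesssim\theta^\Lambda$. The implicit function theorem therefore gives a function $g$ on a ball of fixed radius such that
$$\|g\|_{C^{K+1}}\lesssim1,\qquad P^*(x',g(x'))=0,\qquad |\phi^*(x')-g(x')|\lesssim|P^*(x',\phi^*(x'))|.$$
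Approximate $g$ by its Taylor polynomial on the ball of radius $\theta/\varrho\le\theta^\varepsilon$. We get
$$\beta_K(\xi,\theta)\lesssim(\theta/\varrho)^K+(\varrho/\theta)^d\varrho^{-n}\theta^{-\Lambda}\eta.$$
This proves (8), because $N\ge d+\Lambda$.

From now on let $\varrho=\theta^{1-\varepsilon}$, and put
$$E=\{|\xi|<1:\ \beta_K(\xi,\varrho)>c_0\ \text{ and }\ \beta_K(\xi,1)>c_0\}.$$
Outside $E$, the required bound follows from (8). If $E\ne\emptyset$, then $F_K(0,2)\gtrsim1$. It therefore suffices to prove that
$$W(\xi,\varrho)\lesssim\varrho^2\quad(\xi\in E),\qquad |E|\lesssim\varrho.\tag{9}$$
Indeed, (9) and (4) give $\|F_K(\cdot,\theta)\|_{L_q(E)}\lesssim\varrho^{2+t}$. Under (H), the first bound in (9) forces $E=\emptyset$ for small $\theta$.

*Step 2: the weight on $E$.* Let $\xi\in E$, and let $a$ be the affine Taylor polynomial of $P$ at $x_\xi$. By (7), $|w-a|\lesssim\varrho^2$ on $\overline{T(\xi,\varrho)}$. Restricting to the graph gives
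$$|\partial_da|\,\varrho\,\beta_1(\xi,\varrho)\lesssim\varrho^2.$$
Since $\beta_1\ge\beta_K>c_0$, we get $|\partial_da|\lesssim\varrho$. Hence $W(\xi,\varrho)\le\varrho|\partial_da|+C\varrho^2\lesssim\varrho^2$.

*Step 3: the measure of $E$.* For $|x'|\le4$, define
$$\tilde\phi(x')=\max\{y\le4L+1:\ P(x',y)\le\eta_\infty\}.$$
Then $\tilde\phi\ge\phi$, and $w(x',\tilde\phi(x'))\le2\eta_\infty$. By (4) and (7),
$$0\le\tilde\phi-\phi\lesssim\eta_\infty^{1/\Lambda}\lesssim\varrho^2.$$
For $|h|\lesssim\varrho$, the difference $\Delta_h\tilde\phi=\tilde\phi(\cdot+h)-\tilde\phi$ is thus $O(\varrho)$.

The restrictions of $\Delta_h\tilde\phi$ to lines belong to one semialgebraic family, whose parameters include $h$, $\eta_\infty$ and the coefficients of $P$. Members of such a family are piecewise monotone, with a uniformly bounded number of pieces [vdD, Chapter 3]. So each restriction has total variation $O(\varrho)$. Integrating along lines parallel to $h$ gives
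$$\int_{|x'|<2}|\Delta_h^2\phi|\le\int_{|x'|<2}|\Delta_h^2\tilde\phi|+C\varrho^2\lesssim\varrho^2.$$
Whitney's inequality in averaged form [DS] states that
$$\varrho^d\beta_1(\xi,\varrho)\lesssim\varrho^{-n}\int_{|h|<C\varrho}\int_{|x'-\xi|<C\varrho}|\Delta^2_h\phi(x')|\,dx'\,dh.$$
Integration in $\xi$ yields $\int_{|\xi|<1}\beta_1(\xi,\varrho)\,d\xi\lesssim\varrho$. Chebyshev's inequality completes the proof of (9). ∎

### 2.3 Proofs of the theorems

*Proof of Theorem 2.1.* The function $h(t)=\sigma(t)-d(t-1/p)$ is concave and nonincreasing, and $h(1/p)>0$. If it is not constant, it tends to $-\infty$ and has exactly one zero. For $t=\alpha/d+1/p$, the inclusion $X\subset B^\alpha_{q,q}(\Omega)$ holds if $h(t)>0$ and fails if $h(t)<0$. This proves (i).

In (ii), concavity gives $\sigma(t)\le s+\nu(t-t_1)$ for $t\ge t_1$. This line meets the line $d(t-1/p)$ at some $t\ge t_1$. The height of the intersection is the asserted bound. Equality holds for $t_0=1/p$, $z=\bar s_p$, $t_1=t_p$ and $s=\sigma(t_p)$. ∎

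*Proof of Theorem 2.2.* By (4), $\gamma(t)\ge t+\kappa$. Let $t<s<\gamma(t)$ and $u\in S$. For suitable $K$ and $m\ge s/\varepsilon$, estimate (6) gives
$$\|M(\cdot,r)\|_{L_q(B)}\lesssim r^{(1-\varepsilon)(s-t)-\varepsilon d}.$$
Apply Lemma A.2, and let $\varepsilon\to0$ and $s\to\gamma(t)$. This proves $\sigma_S(t)\ge\gamma(t)$. The inequality $\sigma_S\le\sigma_{\{w\}}$ is trivial. In particular, $\sigma_{\{w\}}(t)>t$.

Now let $\max\{t,dt-n\}<s<\sigma_{\{w\}}(t)$, and fix $m>s$. In a given chart, put $\Gamma(r)=\|F_K(\cdot,r)\|_{L_q(B)}$. Apply Lemma 2.6 with $\theta=R^\varepsilon$ and take the $L_q(B)$-norm in $\xi_0$. Since $|B\cap B(\xi,R)|\gtrsim R^n$ for $\xi\in B$, Fubini's theorem and Lemma 2.5 give
$$\Gamma(R^{1+\varepsilon})\lesssim R^{s-t-\varepsilon N}+R^{\varepsilon^2K}+R^{\varepsilon(1-\varepsilon)(2+t)}\,\Gamma(2R).$$
Choose $K\ge s/\varepsilon^2$. Let $b\ge0$ be the supremum of the exponents $b'$ with $\Gamma(r)=O(r^{b'})$. Then
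$$(1+\varepsilon)b\ge\min\{s-t-\varepsilon N,\ b+\varepsilon(1-\varepsilon)(2+t)\}.$$
Consequently,
$$b\ge\min\Big\{\frac{s-t-\varepsilon N}{1+\varepsilon},\ (1-\varepsilon)(2+t)\Big\}.$$
Letting $\varepsilon\to0$ gives $\gamma(t)\ge\min\{s,2+2t\}$, which proves (i). Under (H), the second entry of each minimum is absent.

For $t=1/p<1$ we have $\sigma_{\{w\}}(t)>t>dt-n$, so (i) gives the Sobolev identity. The bound $\bar\alpha_p\ge\hat\alpha_p$ follows from $\sigma_S\ge\gamma$.

Finally, let $p\ge d/n$, $0<\alpha<\min\{\bar\alpha_p,\alpha_p^*\}$ and $t=\alpha/d+1/p$. Then
$$\sigma_S(t)>\alpha=dt-d/p\ge dt-n.$$
The condition $\alpha<\alpha^*_p$ is equivalent to $\alpha<2+2t$. So (i) gives $\gamma(t)>\alpha$. This proves (ii), and the same argument without the level $\alpha_p^*$ proves (iii). ∎

## 3 Examples

In this section $\sigma=\sigma_S$. We write $\partial\Omega\in B^b_{q,q}$ if some atlas has all its functions $\phi$ in $B^b_{q,q}(\mathbb R^n)$, and we put
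$$\bar s_p(\partial\Omega)=\sup\{b:\partial\Omega\in B^b_{p,p}\},\qquad \bar\alpha_{p}(\partial\Omega)=\sup\{b>0:\partial\Omega\in B^b_{\tau,\tau},\ 1/\tau=b/n+1/p\}.$$

### 3.1 Domains of class $C^1$

**Theorem 3.1.** *On every bounded $C^1$ domain, the first identity in (3) holds for $1<p<\infty$, and the second for $d/(d-1)\le p<\infty$.*

*Proof.* By Section A.3, (H) holds and $r^{1+\varepsilon}\lesssim W(\xi,r)\lesssim r^{1-\varepsilon}$ for every $\varepsilon>0$. Thus $F_K$ may be replaced by $\operatorname{osc}^K\phi$ in the definition of $\gamma$. For $b>n(t-1)_+$, Theorem 2.2 and Proposition A.1 give
$$\partial\Omega\in B^b_{q,q}\ \Longrightarrow\ \sigma(t)\ge b+t,\qquad\quad \sigma(t)>b+t\ \Longrightarrow\ \partial\Omega\in B^b_{q,q}.\tag{10}$$
For the second implication, shrink the balls slightly and multiply each $\phi$ by a cutoff $\chi\in C_c^\infty(B)$. Then use $\operatorname{osc}^{2K}(\chi\phi)\lesssim\operatorname{osc}^K\phi+r^{K+1}$ with $K$ large.

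Taking $t=1/p$ gives the first identity. For the second, put $p_*=pn/d\ge1$ and $t=\alpha/d+1/p$. Then $b=\alpha-t$ satisfies
$$t=\frac bn+\frac1{p_*},\qquad \alpha=\frac dn\Big(b+\frac1p\Big).$$
If $p_*>1$ and $b>0$, then $b>n(t-1)_+$, and (10) proves the claim.

If $p_*=1$, then $b=n(t-1)$. The second implication in (10) persists, since $b$ may be increased slightly. For the first, take $\phi$ compactly supported and interpolate with $\phi\in B^1_{\infty,\infty}$. Apply (10) on the open segment from $(0,1)$ to $(t,b)$, and use the continuity of $\sigma$. ∎

**Remark 3.2.** On a $C^1$ domain, $\sigma(t)\ge\gamma(t)\ge1+t$. By concavity, equality at one $t>0$ forces equality everywhere. Applying (10) at $t=1$ shows that (2) holds *exactly* for those $C^1$ domains whose boundary lies in no $B^b_{1,1}$ with $b>1$.

The remaining constructions use the following setting. Take a smooth bounded domain $\Omega_0\subset\{x_d>0\}$ containing $\{|x'|<4,\ 0<x_d<1\}$. Replace its flat boundary piece by the graph of a small function $\phi$ supported in $\{|x'|<1\}$. We use one chart with $B=B(0,2)$. The others can be chosen smooth, so that $\beta_K=O(r^K)$ in them. For $j\ge j_0$, with $j_0$ large, put
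$$\ell_j=2^{-j^2},\qquad \xi_j=2^{-j}e_1,\qquad B_j=B(\xi_j,2^{-j}/4).$$

**Theorem 3.3.** *For all $z\ge1$ and $1\le\nu\le d$, there is a bounded $C^1$ domain with $\sigma(t)=z+\nu t$ for all $t\ge0$. For each $1<p<\infty$, the pairs $(s,\alpha)=(\bar s_p,\bar\alpha_p)$ with $s<\infty$ that occur on $C^1$ domains are precisely those with*
$$s\ge1+\frac1p,\qquad \frac{ds}{d-1}\le\alpha\le\frac{ds}{(d-p(s-1))_+}.$$

*Proof.* Let $h_j=2^{-j}\ell_j$ and $R_j=2^{-j}\ell_j^{(\nu-1)/n}$. Then $h_j\le R_j$ and $R_j^n\le h_j^{\nu-1}$. Choose $\chi\in C_c^\infty(B(0,1/4))$ equal to $1$ on $B(0,1/8)$, and set
$$\phi=\sum_j\phi_j,\qquad \phi_j(x')=2^{-j}h_j^z\,\chi\Big(\frac{x'-\xi_j}{R_j}\Big)\sin\frac{x_1}{h_j}.$$
The series converges in $C^1$. Put $b=z+(\nu-1)t$. For $K\ge b$ and $r\le1$,
$$\|\operatorname{osc}^K\phi_j(\cdot,r)\|_{L_q}\lesssim2^{-j}h_j^z\min\{1,r/h_j\}^{K+1}(R_j+r)^{nt}\lesssim2^{-j}r^b.$$
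Conversely, for every $K$ we have $\operatorname{osc}^K\phi(\cdot,h_j/16)\gtrsim2^{-j}h_j^z$ on $B(\xi_j,R_j/16)$. The $L_q$-norm at this scale is therefore at least $h_j^{b+o(1)}$.

Hence $\gamma(t)=z+\nu t$. Theorem 2.2 gives $\sigma\ge\gamma$, with equality on $[0,1]$. Concavity extends the equality to all $t$.

These domains have $\bar s_p=z+\nu/p$ and $\bar\alpha_p=d\bar s_p/(d-\nu)$. Choosing $\nu=d(1-s/\alpha)$ and $z=s-\nu/p$ realizes every stated pair.

For necessity, $\sigma(t)\ge1+t$ gives the bound on $s$. The upper bound on $\alpha$ is (1) with $p_z=\infty$ and $z=1$. For the lower bound, write $u\in S$ as a smooth function plus a harmonic one. By [DD], harmonic functions in $B^s_{p,p}(\Omega)$ belong to $(*)$ for all $\alpha<sd/(d-1)$. ∎

**Remark 3.4.** For $\nu<d$, these domains give equality in (1) for every $p_z$. So (1) cannot be improved from its own data, even for the Poisson equation.

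On the other hand, let $1/p<t_0<1$ and put two such patches on one boundary. The same proof gives a domain with
$$\sigma(t)=\min\{1+dt,\ 1+nt_0+t\}.$$
Here the hypothesis of (1) fails for every $p_z>p$, whereas Theorem 2.1 gives $\bar\alpha_p=\frac dn(1+nt_0+1/p)$.

### 3.2 Planar Lipschitz domains

For $d=2$ and $p\ge2$, Theorem 2.2 gives $\bar\alpha_p=\hat\alpha_p$ on every Lipschitz domain. It also turns Dahlke's result $\bar\alpha_2=\infty$ for polygons [Da] into a characterization.

**Theorem 3.5.** *Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and $1<p<\infty$. Then $\bar\alpha_p=\infty$ if and only if $\bar\alpha_2(\partial\Omega)=\infty$.*

*Proof.* Suppose that $\partial\Omega\in B^b_{q,q}$ with $t=b+1/2$. Since $W\lesssim1$, we get $\sigma(t)\ge t+b-1=2t-3/2$. If this holds for arbitrarily large $t$, then $\sigma(t)-2t$ is constant or infinite. Hence $\bar\alpha_p=\infty$.

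Conversely, let $\bar\alpha_p=\infty$. Theorem 2.1 and $\sigma(0)\ge\kappa$ give $\sigma(t)\ge2t+\kappa$, and Theorem 2.2 gives $\gamma(t)\ge2t+\kappa$. Since $W\gtrsim r^2$, for each $t\ge1$ and suitable $K$ we have
$$\|\operatorname{osc}^K\phi(\cdot,r)\|_{L_q(B)}\lesssim r^{t-1+\kappa/2}.$$
By Proposition A.1, the profile of a cutoff $\chi\phi$ is at least $t-1$ for $t\ge1$. This profile is concave, has slopes at most $1$, and is at least $1$ at $t=0$. It is therefore at least $1+t$ everywhere, which gives $\bar\alpha_2(\partial\Omega)=\infty$. ∎

### 3.3 The range of validity

The truncation levels in Theorem 2.2 cannot be raised. Let $\Omega$ be a lens, that is, an intersection of two balls, with opening angle $\omega$. Within distance $cr$ of the edge we have $W\gtrsim r^2$ and $\beta_K\gtrsim1$. Hence $\gamma(t)\le2+2t$ and $\hat\alpha_p\le\alpha^*_p$.

Classical edge theory [Dau] gives $S\subset H^s(\Omega)$ for $s<1+\pi/\omega$. So both indices become arbitrarily large as $\omega\to0$.

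The restriction on $p$ is also optimal, even on fairly regular domains.

**Theorem 3.6.** *For every $d\ge2$, there is a bounded $C^{1,1}$ domain on which $\bar\alpha_p>\hat\alpha_p$ for all $1<p<d/(d-1)$.*

*Proof.* Choose $0\ne\psi\in C_c^\infty(B(0,1))$ with $\int\psi=0$, and put
$$\phi(x')=\sum_j\ \sum_{k\in\sqrt{\ell_j}\,\mathbb Z^n\cap B_j}\ell_j^2\,\psi\Big(\frac{x'-k}{\ell_j}\Big).$$
We call the summands bumps. Their supports are disjoint, so $\phi\in C^{1,1}$. Consequently $W(\xi,r)\approx r$, and $\nabla u\in C^{1/2}(\overline\Omega)$ for $u\in S$. We show that
$$\gamma(t)\le t+d+3,\qquad \sigma(t)\ge t+b,\quad\text{where } b=\min\{2+nt/2,\ d+4\}.\tag{11}$$

Let $r=2\sqrt{n\ell_j}$ and $|\xi-\xi_j|<2^{-j}/8$. The ball $B(\xi,r)$ contains a bump, but the support of $\phi$ fills only a fraction $o(1)$ of it. For fixed $K$ and large $j$, zero is therefore a best $L_1$ approximation from $\mathcal P_K$. Thus
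$$F_K(\xi,r)\gtrsim r^{1-d}\ell_j^{d+1}\approx r^{d+3}$$
on a set of measure $r^{o(1)}$. This proves the first bound in (11).

For the second, fix $u\in S$ and a small $\varepsilon>0$, and take $K$ and $m$ large. Put $R=r^{1-\varepsilon}$. Call a bump *near* if its support meets $B(\xi,4R)$. We estimate $M(\xi,r)$ in two cases. The constant $C$ in exponents depends only on $d$ and $t$.

*Case 1: a near bump has size $\ell\ge r$.* It is then the only near bump, and
$$F_K(\xi,4R)\lesssim\ell^2\min\{1,R/\ell\}^{K+1}.$$
For a given $\ell$, this happens on a set of measure $\lesssim((\ell+R)/\sqrt\ell)^n$. By (6), the contribution to $\|M(\cdot,r)\|_{L_q}$ is $\lesssim r^{2+nt/2-C\varepsilon}$. Only $O(\log(1/r))$ sizes $\ell\ge r$ occur.

*Case 2: all near bumps have size less than $r$.* Then $|\phi|\lesssim r^2$ on them. For $x$ as in the definition of $M$, the mirror point $x^*=(x',-x_d)$ lies outside $\overline\Omega$. Let $\mathcal N$ be the fundamental solution of $-\Delta$, and put $\mathcal G(x,y)=\mathcal N(x-y)-\mathcal N(x^*-y)$. With $f=-\Delta u$ and the outer normal derivative $\partial_{\mathbf n}$, Green's formula gives
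$$u(x)=\int_\Omega\mathcal G(x,y)f(y)\,dy+\int_{\partial\Omega}\mathcal G(x,y)\,\partial_{\mathbf n}u(y)\,dS(y).$$
The volume integral taken over $\Omega_0$ is smooth up to the flat boundary. Also $\mathcal G=0$ for $y_d=0$. After applying $r^mD_x^m$, everything except the near bumps therefore contributes $O(r^{\varepsilon m-d})$.

For $|y_d|\lesssim r^2$ we can write
$$r^mD^m_x\mathcal G(x,y)=y_dH(y),\qquad |H|\lesssim r^{-n},\qquad |\nabla H|\lesssim r^{-d}.$$
Each bump has integral zero, and $\partial_{\mathbf n}u\sqrt{1+|\nabla\phi|^2}$ is in $C^{1/2}$. So a near bump of size $\ell$ contributes at most a constant times
$$\ell^{d+1}r^{-n}\big(\ell/r+\ell^{1/2}\big)$$
to the surface integral. Its volume contribution is $O(\ell^{d+3}r^{-n})$, which is smaller.

There are $O((1+R/\sqrt\ell)^n)$ near bumps of size $\ell$. They occur for $\xi$ in a set of measure $\lesssim\min\{1,R/\sqrt\ell\}^n$. Their contribution to the $L_q$-norm is thus bounded by
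$$r^{-C\varepsilon}\ell^{d+2}r^{-d}(r/\sqrt\ell)^{nt}\quad\text{if }r^2\le\ell<r,\qquad\quad r^{-C\varepsilon}\ell^{(d+4)/2}\quad\text{if }\ell<r^2.$$
The first expression is a power of $\ell$. Its values at the two endpoints are $r^{d+4-C\varepsilon}$ and $r^{2+nt/2-C\varepsilon}$. Summing over all sizes gives $\|M(\cdot,r)\|_{L_q}\lesssim r^{b-C\varepsilon}$. Lemma A.2 now proves (11).

The lines $t+d+3$ and $d(t-1/p)$ meet at $t_1=(d+3+d/p)/n$. If $p<d/n$, then $t_1>2(d+1)/n$, so $b>d+3$ at $t=t_1$. By (11) and Theorem 2.1,
$$\hat\alpha_p\le d(t_1-1/p)<\bar\alpha_p.\qquad∎$$

## Appendix A: Function spaces and the torsion function

### A.1 Embeddings and interpolation

We use the Fourier-analytic Besov spaces on $\mathbb R^d$ and their restrictions to $\Omega$. If $s_0-s_1>d(1/q_0-1/q_1)_+$, then $B^{s_0}_{q_0,a_0}(\Omega)\hookrightarrow B^{s_1}_{q_1,a_1}(\Omega)$ for all $a_0,a_1$. By complex interpolation [KMM, Theorem 9.4], a function in two spaces $B^{s_i}_{q_i,q_i}(\Omega)$ lies in all spaces on the segment joining the points $(1/q_i,s_i)$. See also [CW, Appendix A]. These facts give the stated properties of profiles.

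### A.2 Oscillations and local means

**Proposition A.1** ([Tr, Theorem 3.5.1]). *Let $k(t-1)_+<s<K$. Then $B^s_{q,q}(\mathbb R^k)$ consists of the functions $g\in L_{\max\{q,1\}}$ with*
$$\|g\|_{L_q}+\Big(\int_0^1r^{-sq}\|\operatorname{osc}^Kg(\cdot,r)\|_{L_q}^q\,\frac{dr}r\Big)^{1/q}<\infty,$$
*with the usual modification for $q=\infty$. In particular, such $g$ satisfy $\|\operatorname{osc}^Kg(\cdot,r)\|_{L_q}\lesssim r^s$.*

We also use Rychkov's theorem [Ry, Theorem 3.2]. Let $\Omega_\phi=\{x_d>\phi(x')\}$, and let $k_0\in C_c^\infty(\{y_d<-L|y'|\})$ have integral $1$. Suppose that $k=k_0-2^{-d}k_0(\cdot/2)$ has vanishing moments up to an order greater than $s$. Put $k_j=2^{jd}k(2^j\cdot)$ for $j\ge1$. Then $v\in L_\infty(\Omega_\phi)$ belongs to $B^s_{q,\infty}(\Omega_\phi)$ if and only if
$$\sup_{j\ge0}2^{js}\|k_j*v\|_{L_q(\Omega_\phi)}<\infty.$$

**Lemma A.2.** *Let $u\in S$ and $0<s<m$. Suppose that $\|M(\cdot,r)\|_{L_q(B)}=O(r^{s-t})$ in every chart and for every $a\ge1$. Then $u\in B^s_{q,\infty}(\Omega)$.*

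*Proof.* By a partition of unity, it suffices to treat $\chi u$, where $\chi$ is supported near the graph over a compact subset of $B$. Choose $k$ with vanishing moments up to order $2m$, and let $\Sigma$ be the convex hull of $-\operatorname{supp}k$. Only large $j$ matter.

Put $h=2^{-j}$ and $r=\delta(x)+h$ for $x\in\Omega_\phi$. On $x+h\Sigma$ we have $\delta\approx r$. Replace both $\chi$ and $u$ on this set by their Taylor polynomials of degree $m-1$. Their product is annihilated by $k_j$, so
$$|k_j*(\chi u)(x)|\lesssim h^m\big(1+r^{-m}M(x',r)\big).$$
The left side vanishes unless $x$ is close to $\operatorname{supp}\chi$. Hence
$$\|k_j*(\chi u)\|_{L_q}^q\lesssim h^{mq}\Big(1+\int_h^1r^{(s-m)q-1}\,dr\Big)\lesssim h^{sq}.$$
The case $q=\infty$ is analogous. Rychkov's theorem completes the proof. ∎

### A.3 The torsion function

Comparison with an inscribed ball gives $w(x)\ge\operatorname{dist}(x,\partial\Omega)^2/(2d)$. On a subdomain of diameter $O(R)$, the function $w$ is a nonnegative harmonic function plus a term of size $O(R^2)$. By the lower bound just given, this term can be absorbed in Harnack's inequality and in Carleson's estimate [Ke, Chapter 1].

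Harnack chains then give the lower bound for $w/W$ in (4), and Carleson's estimate gives the upper bound. The remaining bounds follow from the boundary Hölder estimate [GT, Theorem 8.29].

A circular cone carries a positive harmonic function that vanishes on its boundary and is homogeneous of some degree $\lambda$. This degree decreases strictly with the half-opening angle. It equals $1$ at $\pi/2$. It equals $2$ at $\arctan\sqrt{d-1}$, where the function is $(d-1)x_d^2-|x'|^2$.

Suppose that $\Omega$ has uniform interior cones. Compare $w$ with this harmonic function in a slightly narrower cone, truncated at radius $R$, and use Harnack's inequality on the cap. This gives $W(\xi,r)\gtrsim(r/R)^\lambda W(\xi,R)$. On a $C^1$ domain, every $\lambda>1$ is admissible. There we also have $w\in W^1_p(\Omega)$ for all $p<\infty$ by [JK], so $W(\xi,r)\lesssim r^{1-\varepsilon}$ for every $\varepsilon>0$.
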